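\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Posterior Matching without Regularity Conditions,\\ and at Every Message Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shayevitz and Feder proved that posterior matching achieves the mutual information of a memoryless channel with feedback, under a regularity condition and an ergodicity or capacity assumption. We show that these hypotheses can be dropped: for an arbitrary channel and input distribution, the scheme achieves the mutual information if and only if its kernel has no fixed point. We then ask whether the same holds at every message point. For any finite-alphabet input distribution and almost every discrete memoryless channel with a fixed-point free kernel, it does. In general it does not, even for the Horstein scheme. With optimal variable rate decoding, that scheme achieves capacity at every message point if and only if its initial median has an infinite mean return time. This includes all rational and all transcendental crossover probabilities, and excludes an explicit infinite sequence of algebraic ones.
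\end{abstract}

\section{Introduction}
The feedback schemes of Horstein~\cite{H} and of Schalkwijk and Kailath~\cite{SK} represent a message by a point of the unit interval, and refine the receiver's knowledge of that point at each channel use. Shayevitz and Feder~\cite{SF} identified both as instances of one deterministic scheme, \emph{posterior matching}, which is defined for every channel and input distribution. Their main theorem states that it achieves all rates below $I(X;Y)$ if the channel satisfies a regularity condition and an associated Markov chain is ergodic. If the input achieves the unconstrained capacity, ergodicity may be replaced by the absence of fixed points in the kernel of the scheme, but input constraints are then not guaranteed in general. These statements concern a uniformly random message point. Achievability at every message point, called \emph{pointwise} achievability, was obtained for a class of continuous densities that contains no discrete memoryless channel (DMC).

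Later work has mostly modified the scheme. Li and El Gamal~\cite{LE} added random shifts, which make all messages equally reliable, and a sequential randomized version is analyzed in~\cite{SF2}. Naghshvar, Javidi and Wigger~\cite{NJW} treated finite message sets with a random decoding time. For the deterministic scheme, the strongest result we know is due to Mesa, Ma, Gorantla and Coleman~\cite{MMGC}. For schemes built from invertible maps, in any dimension, they show that ergodicity is equivalent to achieving the mutual information. This leaves the problem of deciding ergodicity, and it gives no guarantee at a prescribed message point. In the literature on probabilistic bisection, geometric convergence at a fixed target has been proved~\cite{FHW}, but not at a rate matching capacity.

In this paper we first show that the absence of fixed points, known from~\cite{SF} to be necessary, is also sufficient, with no assumption beyond $I(X;Y)<\infty$. It is natural to hope that it also suffices at every message point. We prove this for almost every DMC, and we show that it is false for certain binary symmetric channels (BSC's). For binary-input DMC's with positive transition probabilities, operated at capacity, we give an exact criterion.

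The main difficulty in the discrete case is that a fixed message point leaves the transmitter's state purely atomic at all times, so the Harris recurrence used in~\cite{SF} is unavailable. We prove instead that the uniform distribution is the only invariant distribution of the state, using Hochman's inverse theorem for entropy and adapting his treatment of parametric families~\cite{Ho}. Related phenomena are known for random maps applied with state-independent probabilities: see~\cite{BZ} for rigidity of smooth systems, and~\cite{GK} for atomic stationary measures of piecewise affine ones.

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:ach} characterizes achievability, and Section~\ref{sec:pw} treats pointwise achievability for DMC's. Section~\ref{sec:dis} discusses what remains open. The two longest proofs appear in the appendices.

\section{Preliminaries}\label{sec:pre}
\subsection{The Posterior Matching Scheme}
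Logarithms are binary, $\U$ is the uniform distribution on $(0,1)$, and $[\theta\pm r]=[\theta-r,\theta+r]$. Fix an input/channel pair $(P_X,P_{Y|X})$ with output distribution $Q$ and $0<I=I(X;Y)<\infty$. Write $X=F_X^{-1}(\Theta)$, where $\Theta\sim\U$ and $F_X^{-1}(u)=\inf\{x:F_X(x)>u\}$. Then $(\Theta,Y)$ has a density $f_y(\theta)$ with respect to $\U\times Q$, and $I=\E\log f_Y(\Theta)$. The \emph{kernel} is the family of continuous distribution functions $F_y(\theta)=\int_0^\theta f_y$. Given a message point $\Theta_0$, the scheme is
\[
\Theta_1=\Theta_0,\qquad X_n=F_X^{-1}(\Theta_n),\qquad \Theta_{n+1}=F_{Y_n}(\Theta_n).
\]
Put $G_n=F_{Y_n}\circ\cdots\circ F_{Y_1}$, and let $\pi_n$ be the measure with distribution function $G_n$. We write $\Prob_\theta$ when $\Theta_0=\theta$, $\Prob_\nu$ when $\Theta_0\sim\nu$, and $\Prob=\Prob_\U$. Under $\Prob$, the process $(\Theta_n,Y_n)$ is stationary, the outputs are i.i.d., and $\pi_n$ is the posterior of $\Theta_0$ given $Y^n$~\cite[Section III]{SF}.

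A \emph{fixed point} is a $\theta\in(0,1)$ with $F_Y(\theta)=\theta$ almost surely (a.s.). Equivalently, the event $\{\Theta\le\theta\}$ is independent of $Y$. The scheme is \emph{consistent} under a given law if, a.s.,
\begin{equation}\label{eq:cons}
G_n(s)\to\ind\{s>\Theta_1\}\qquad\text{for all }s\in(0,1)\setminus\{\Theta_1\}.
\end{equation}

\subsection{Decoding and Achievability}
We use the definitions of~\cite{SF}. A decoding rule outputs an open interval $\Delta_n(Y^n)$. It \emph{achieves} $R$ if the probabilities of $\{\Theta_0\notin\Delta_n\}$ and $\{|\Delta_n|>2^{-nR}\}$ tend to zero under $\Prob$. It does so \emph{pointwise} if this holds under $\Prob_\theta$ for every $\theta\in(0,1)$. The \emph{input constraints are met} if $n^{-1}\sum_{k\le n}\eta(X_k)\to\E\eta(X)$ a.s.\ for each $P_X$-integrable $\eta$. There are two optimal rules. The \emph{fixed rate} rule maximizes $\pi_n(\Delta_n)$ subject to $|\Delta_n|=2^{-nR}$. The \emph{variable rate} rule minimizes $|\Delta_n|$ subject to $\pi_n(\Delta_n)\ge1-\delta_n$, for a target sequence $\delta_n\to0$.

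\begin{lemma}\label{lem:dec}
Let $R'>R>0$ and $\delta_n\to0$. Suppose that under some initial law the sequence $\Theta_n$ is tight in $(0,1)$, and $\pi_n([\Theta_0\pm2^{-nR'}])\ge1-\delta_n$ with probability tending to one. Then both optimal rules achieve $R$ under that law.
\end{lemma}
\begin{proof}
With probability tending to one, both rules output an interval of length at most $2^{-nR}$ and posterior mass at least $1-\delta_n$. Such an interval contains $\Theta_0$ whenever $\delta_n<G_n(\Theta_0)<1-\delta_n$. Since $G_n(\Theta_0)=\Theta_{n+1}$, tightness completes the proof.
\end{proof}

\section{Achieving the Mutual Information}\label{sec:ach}
\subsection{Main Result}
\begin{theorem}[Achievability]\label{th:ach}
For every pair with $0<I<\infty$, the following are equivalent.
\begin{enumerate}[(i)]
\item The kernel has no fixed point.
\item The process $(\Theta_n,Y_n)$ is ergodic under $\Prob$.
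\item Some decoding rule achieves a positive rate.
\item Both optimal rules achieve every $R<I$ (the variable rate rule with a suitable target sequence), and the input constraints are met.
\end{enumerate}
Under these conditions the scheme is consistent under $\Prob$, and $\pi_n([\Theta_0\pm2^{-nR}])\to1$ a.s.\ for every $R<I$.
\end{theorem}

\begin{example}[General DMC]
In~\cite{SF}, ergodicity for a DMC is proved when the transition probabilities are positive and certain log-slopes of the kernel have an irrational ratio. It is asked there whether the second condition is needed. Neither is.
\end{example}

Fixed points can always be removed by reordering the inputs. The first corollary extends the input permutation used for DMC's in~\cite{SF}; see also~\cite{Sh}. For a measure preserving bijection $\mu$ of $(0,1)$, the \emph{$\mu$-variant} is the scheme for the input $\U$ and the channel $\theta\mapsto P_{Y|X}(\cdot\,|F_X^{-1}(\mu(\theta)))$.

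\begin{corollary}
Every pair with $0<I<\infty$ has a $\mu$-variant satisfying (iv).
\end{corollary}
\begin{proof}
Choose an output event $E$ such that $g(\theta)=\Prob(Y\in E\,|\,\Theta=\theta)-Q(E)$ is not a.e.\ zero. Choose $\mu$ so that, up to null sets, $g\circ\mu$ is positive on an initial interval, negative on a final interval, and zero in between. As $\int g=0$, we have $\int_0^sg\circ\mu>0$ for all $s\in(0,1)$. Hence the variant has no fixed point.
\end{proof}

Regularity can also be dropped from the pointwise argument of~\cite{SF} for continuous channels, where the law of $\Theta_k$ tends to $\U$ in total variation.

\begin{corollary}
Assume (i) and fix $\theta$. Suppose that under $\Prob_\theta$ the singular part of the law of $\Theta_k$ has mass tending to zero, and that a.s.\ every $G_k$ has a positive lower derivative at $\theta$. Then (iv) holds under $\Prob_\theta$, with a target sequence independent of $\theta$.
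\end{corollary}
\begin{proof}
Let $R<R'<R''<I$. By the theorem, there is a nonincreasing $\delta_n\to0$ with $\Prob(\pi_n([\Theta_0\pm2^{-nR''}])\ge1-\delta_n)\to1$. Restricted to the absolutely continuous part of the law of $\Theta_{k+1}$, the process after time $k$ has a law that is absolutely continuous with respect to $\Prob$. It therefore inherits this estimate, tightness, and the input constraints. For large $n$, the set $G_k([\theta\pm2^{-nR'}])$ contains $[\Theta_{k+1}\pm2^{-(n-k)R''}]$. Letting $n\to\infty$ and then $k\to\infty$, we obtain the hypotheses of Lemma~\ref{lem:dec} with the target $\delta_{\lfloor n/2\rfloor}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ach}}
A martingale argument shows that the state is a function of the future outputs, which gives ergodicity. We then follow the gap between the message point and a posterior quantile, which is stretched by about $f_{Y_k}(\Theta_k)$ at step $k$. A maximal inequality controls the exceptional steps and replaces the regularity condition. (Maximal inequalities were used for the randomized scheme in~\cite{SF2}.)

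For $0<\eps\le\infty$, let $m_\eps(\theta,y)$ be the infimum of $|J|^{-1}\int_Jf_y$ over intervals $J\subseteq[0,1]$ with $\theta\in J$ and $0<|J|<\eps$.

\begin{lemma}\label{lem:max}
The function $\log m_\eps(\Theta,Y)$ is integrable, and $\E\log m_\eps(\Theta,Y)\uparrow I$ as $\eps\downarrow0$.
\end{lemma}
\begin{proof}
Fix $y$ and $a>0$. The set $\{m_\infty(\cdot,y)<a\}$ is a union of relatively open intervals $J$ with $\int_Jf_y<a|J|$. Each compact subset has a finite subcover of multiplicity at most two. Hence $\Prob(m_\infty(\Theta,Y)<a)\le2a$, and the negative part of $\log m_\infty$ is integrable. By Lebesgue's differentiation theorem, $m_\infty\le m_\eps\uparrow f$ a.s. Apply monotone convergence.
\end{proof}

Assume (i). The function $v(u)=\E(F_Y(u)-u)^2$ is continuous on $[0,1]$ and positive on $(0,1)$. For fixed $s$, the martingale $G_n(s)=\Prob(\Theta_0\le s\,|\,Y^n)$ satisfies
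\[
\sum_n\E v(G_n(s))=\sum_n\E\big(G_{n+1}(s)-G_n(s)\big)^2\le1 .
\]
Its limit $\Prob(\Theta_0\le s\,|\,Y^\infty)$ is thus $\{0,1\}$-valued, and so equals $\ind\{\Theta_0\le s\}$ a.s. Taking rational $s$ and using monotonicity gives~\eqref{eq:cons}. By stationarity, $\Theta_n$ is a fixed function of $(Y_n,Y_{n+1},\ldots)$. The process is therefore a factor of an i.i.d.\ sequence. This proves (ii), and the input constraints follow from the ergodic theorem.

Fix $u\in(0,1)$, $\eps>0$ and an integer $N$. Write $G_{k,j}=F_{Y_{k+j-1}}\circ\cdots\circ F_{Y_k}$, extended by $0$ and $1$ outside $[0,1]$, and let
\[
E_k=\{G_{k,j}(\Theta_k-\eps/2)<u<G_{k,j}(\Theta_k+\eps/2)\text{ for all }j\ge N\}.
\]
By~\eqref{eq:cons}, $\Prob(E_1)\to1$ as $N\to\infty$. Let $M_k$ equal $m_\eps(\Theta_k,Y_k)$ on $E_k$, and $m_\infty(\Theta_k,Y_k)$ otherwise. This sequence is stationary and ergodic.

Let $s$ be any solution of $G_n(s)=u$, and put $d_k=|G_{k-1}(s)-\Theta_k|$. For $k\le n-N$ we have $d_k<\eps$ on $E_k$, so $d_{k+1}\ge M_kd_k$ in either case. Since $d_{n-N+1}\le1$,
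\[
-\frac1n\log|s-\Theta_0|\ \ge\ \frac1n\sum_{k\le n-N}\log M_k\ \longrightarrow\ \E\log M_1\qquad\text{a.s.}
\]
By Lemma~\ref{lem:max}, the limit tends to $I$ as $N\to\infty$ and then $\eps\to0$. So for each $R<I$ and each rational $u$, the posterior $u$-quantiles eventually lie within $2^{-nR}$ of $\Theta_0$. This is the asserted concentration, and Lemma~\ref{lem:dec} gives (iv). Trivially (iv) implies (iii).

The remaining implications are from~\cite{SF}. If $s$ is a fixed point, then $\ind\{\Theta_n\le s\}$ is a.s.\ constant in $n$, so (ii) fails. Also $\{\Theta_0\le s\}$ is independent of the outputs, whereas a correct interval of vanishing length would reveal it with probability tending to one. So (iii) fails.\qed

\section{Pointwise Achievability}\label{sec:pw}
From now on the alphabets are finite, $P_X$ has full support, and $W_x=P_{Y|X}(\cdot\,|x)$. The inputs divide the unit interval into left-closed \emph{cells}, and $\B$ denotes the set of their endpoints in $(0,1)$. On the cell of $x$, the map $F_y$ is affine with slope $f_y=W_x(y)/Q(y)$. We call the channel \emph{positive} if all $W_x(y)>0$.

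\subsection{Main Results}
Call a pair \emph{pointwise optimal} if the following hold.
\begin{enumerate}[(a)]
\item Both optimal rules pointwise achieve every $R<I$, where the target may be any $\delta_n\to0$ with $\log\delta_n=o(n)$.
\item The input constraints are met under $\Prob_\theta$ for every $\theta\in(0,1)$.
\end{enumerate}

\begin{theorem}[Almost every DMC]\label{th:dmc}
Let $(P_X,W)$ have no fixed point, and assume $W_x(y)\ne Q(y)$ for all $x,y$. Put $W^t_x=(1-t)Q+tW_x$.
\begin{enumerate}[(i)]
\item The pair $(P_X,W^t)$ is pointwise optimal for all $t\in(0,1)$ outside a set of Hausdorff dimension zero.
\item If $P_X$ and $W$ are rational, it is pointwise optimal for every rational $t\in(0,1)$ whose reduced denominator has a prime factor outside a finite set determined by $(P_X,W)$.
\end{enumerate}
Moreover, for each fixed $P_X$, Lebesgue almost every channel without a fixed point gives a pointwise optimal pair.
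\end{theorem}

\begin{theorem}[Binary inputs]\label{th:bin}
Let $W$ be a positive binary-input DMC with $W_0\ne W_1$, let $P_X$ achieve its capacity $I$, and put $b=P_X(0)$. Let $\tau\in[1,\infty]$ be the mean return time of $\Theta_n$ to $b$ under $\Prob_b$.
\begin{enumerate}[(i)]
\item If $\tau=\infty$, then (a) holds.
\item If $\tau<\infty$, then under $\Prob_b$ the variable rate rule achieves no rate $R>\max(0,R^*)$, whatever the target sequence, where
\[
R^*=I-D(W_1\|W_0)/\tau<I.
\]
\end{enumerate}
\end{theorem}

\begin{example}[The Horstein scheme]\label{ex:bsc}
Take a BSC with crossover probability $p\in(0,\frac12)$ and a uniform input, and put $q=1-p$. The folded state $U=2\min(\Theta,1-\Theta)$ moves to $2pU$ after a channel error, and to $\min(2qU,2-2qU)$ otherwise. Started at $U=1$, after $n$ steps it is an integer polynomial in $2p$ of degree $n$ with leading coefficient $\pm1$. A return to $1$ thus forces $2p$ to be an algebraic integer. Hence \emph{the Horstein scheme achieves capacity at every message point whenever $2p$ is not an algebraic integer}, and in particular for all rational and all transcendental $p$. Theorem~\ref{th:dmc}, with $W$ noiseless and $t=1-2p$, adds property (b) for all rational $p$ (the finite set of primes is empty here), and for all $p$ outside a set of dimension zero.

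Now let $k\ge2$ and let $p<\frac12$ solve $2p(2q)^k=1$. These are the channels for which Schalkwijk~\cite{Sc} obtained his repetition strategies. Under $\Prob_{1/2}$ the folded state has the form $(2q)^{-j}$. The integer $j$ jumps from $0$ to $k$. When positive, it decreases by $1$ with probability $q$ and increases by $k$ with probability $p$. Since $I=(q-kp)\log(2q)>0$, Wald's identity gives
\[
\tau=1+\frac{k}{q-kp}=\frac{(k+1)q}{q-kp}.
\]
Also $D(W_1\|W_0)=(q-p)(k+1)\log(2q)$, and therefore
\[
R^*=\frac{p}{1-p}\,I .
\]
For $k=2$ we have $p=(3-\sqrt5)/4$, $I\approx0.296$ and $R^*\approx0.070$. Property (b) fails as well. Each excursion begins with the input $1$, and its remaining inputs are all $1$ with probability $p$ and all $0$ otherwise. The frequency of ones is thus $\big(1+\frac{pk}{q-kp}\big)/\tau=\frac1{k+1}$, instead of $\frac12$. So the exceptional set in Theorem~\ref{th:dmc} can be infinite.
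\end{example}

\subsection{From Invariant Distributions to Message Points}
In this subsection the channel is positive and there is no fixed point. Fix $L>1$ such that all slopes lie in $[1/L,L]$. An \emph{invariant distribution} is a probability measure on the open interval $(0,1)$ that is stationary for $\Theta_n$. Let $V(\theta)=\theta^{-1/4}+(1-\theta)^{-1/4}$.

\begin{lemma}\label{lem:drift}
There are $\rho<1$ and $v_0\ge V(\frac12)$ such that $\E_\theta V(\Theta_{n+1})\le\rho^nV(\theta)+v_0$ for all $n,\theta$. Under $\Prob_\theta$, the sequence $\Theta_n$ is tight in $(0,1)$ and $\limsup n^{-1}\sum_{k\le n}V(\Theta_k)<\infty$ a.s. Every invariant distribution integrates $V$.
\end{lemma}
\begin{proof}
Let $0<s<1$. On the first cell, $\E_\theta\Theta_2^{-s}=\theta^{-s}\sum_yW_0(y)^{1-s}Q(y)^s$. The sum is less than one, since $W_0=Q$ would make that cell consist of fixed points. Off the first cell, $\Theta_2^{-s}$ is bounded. The same applies to $1-\Theta_2$. Iterating with $s=\frac14$ gives the inequality and tightness. Taking $s=\frac12$ gives $\sup_n\E_\theta V(\Theta_n)^2<\infty$. The martingale strong law then yields $(1-\rho)\sum_{k\le n}V(\Theta_k)\le v_0n+o(n)$. Finally, for invariant $\nu$ we have $\int\min(V,a)\,d\nu\le\int\min(\rho^nV+v_0,a)\,d\nu$. Let $n\to\infty$ and then $a\to\infty$.
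\end{proof}

Let $\B_\eps$ be the open $\eps$-neighborhood of $\B$, and consider two properties.
\begin{enumerate}
\item[(P1)] For each $\gamma>0$ there are $N$ and $\eps>0$ such that $\sum_{k\le N}\Prob_\theta(\Theta_k\in\B_\eps)\le\gamma N$ for all $\theta\in\B_\eps$.
\item[(P2)] For every invariant $\nu$, the scheme is consistent under $\Prob_\nu$, and $\E_\nu\log f_{Y_1}(\Theta_1)=I$.
\end{enumerate}
We use Kesten's lemma~\cite{K}: the partial sums $S_n$ of a stationary real sequence satisfy $\limsup S_n/n<0$ a.s.\ on the event $\{S_n\to-\infty\}$.

\begin{lemma}\label{lem:path}
Properties (P1) and (P2) imply (a). They also imply that for each $\theta_0$, $\Prob_{\theta_0}$-a.s., every limit point of the empirical distribution of $\Theta_1,\ldots,\Theta_n$ is invariant.
\end{lemma}
\begin{proof}
Work under $\Prob_{\theta_0}$. Cover the visits to $\B_\eps$ by disjoint time blocks of length $N$, each starting at a visit. By (P1) and the martingale strong law, the upper frequency of visits to $\B_\eps$ is a.s.\ at most $\gamma$. The same law shows that the averages over $k$ of
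\begin{equation}\label{eq:test}
g(\Theta_k)\,\ind\{Y_k^{k+j-1}=w\}\,\big(\ind\{Y_{k+j}=y\}-W_{X_{k+j}}(y)\big)
\end{equation}
tend to zero, for all continuous $g$ on $[0,1]$, output words $w$ of any length $j\ge0$, and outputs $y$. Fix a sample path with these properties (for all rational $\gamma$) and that of Lemma~\ref{lem:drift}.

Let $u_n$ be $\delta_n/2$ or $1-\delta_n/2$, and put $s_k=G_{k-1}(G_n^{-1}(u_n))$, which depends on $n$. Let $\Pi$ be any limit point of the empirical measures of $(\Theta_k,s_k,Y_k^\infty)$, $k\le n$, on the compact space $[0,1]^2\times\mathcal Y^{\mathbb N}$. It is invariant under the continuous map
\[
(\theta,s,y_1^\infty)\mapsto(F_{y_1}(\theta),F_{y_1}(s),y_2^\infty).
\]
Its first marginal $\nu$ gives no mass to $\B\cup\{0,1\}$. So the functions in~\eqref{eq:test} are continuous $\Pi$-a.e., and their integrals vanish. It follows that $(\theta,y_1^\infty)$ has the law $\Prob_\nu$ and that $\nu$ is invariant.

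By consistency, the orbit of any $s\ne\theta$ tends to $0$ or $1$. Poincar\'e recurrence therefore gives $s\in\{0,1,\theta\}$, $\Pi$-a.s. Consider
\[
\chi(s,y_1)=\log\frac{F_{y_1}(s)(1-F_{y_1}(s))}{s(1-s)},
\]
which extends continuously to $s\in\{0,1\}$. On $\{s=\theta\}$, its ergodic sums telescope and are tight, so their averages tend to zero. On $\{s=0\}$, they equal $\sum_k\log(W_0(y_k)/Q(y_k))$. These sums tend to $-\infty$, because by consistency the orbits of points below $\theta$ tend to $0$, and near $0$ the maps have exactly these slopes. By Kesten's lemma the limiting average is negative. The same holds on $\{s=1\}$. On the other hand, along the subsequence defining $\Pi$,
\[
\int\chi\,d\Pi=\lim\frac1n\log\frac{u_n(1-u_n)}{s_1(1-s_1)}\ge0 .
\]
Hence $s=\theta$, $\Pi$-a.s.

Finally, let $\psi(\theta,s,y)=\log\frac{F_y(s)-F_y(\theta)}{s-\theta}$, defined as $\log f_y(\theta)$ when $s=\theta$. This function is bounded, and it is continuous except where $s=\theta\in\B$. By (P2), $\int\psi\,d\Pi=I$. As $\Pi$ was arbitrary, $n^{-1}\sum_{k\le n}\psi(\Theta_k,s_k,Y_k)\to I$. Telescoping gives $|G_n^{-1}(u_n)-\theta_0|\le2^{-nI+o(n)}$ for both choices of $u_n$. Lemmas~\ref{lem:dec} and~\ref{lem:drift} now give (a).
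\end{proof}

\subsection{Proof of Theorem~\ref{th:bin}}
The kernel has no fixed point, since $W_0\ne W_1$. Since $P_X$ achieves capacity, $D(W_0\|Q)=D(W_1\|Q)=I$, which gives the second half of (P2).

We next prove consistency under every $\Prob_\theta$. (A related supermartingale appears in~\cite{FHW}.) Fix $s>\theta$ and let $\zeta_n=|J_2|/|J_1|$, where $J_1=(G_n(\theta),G_n(s))$ and $J_2=(G_n(s),1)$. If the current state $G_n(\theta)$ is at least $b$, the next step leaves $\zeta_n$ unchanged. Otherwise the next output $y$ has the law $W_0$, and $\zeta_n$ is multiplied by $M_2(y)/M_1(y)$. Here $M_i=\beta_iW_0+(1-\beta_i)W_1$, and $\beta_i$ is the fraction of $J_i$ lying below $b$. As $\beta_1\ge\beta_2$, we can write $M_1=\alpha W_0+(1-\alpha)M_2$ with $\alpha\in[0,1]$. The inequality between harmonic and arithmetic means gives
\[
\sum_y\frac{W_0(y)M_2(y)}{M_1(y)}\le\sum_y\big(\alpha M_2(y)+(1-\alpha)W_0(y)\big)=1 .
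\]
So $\zeta_n$ is a nonnegative supermartingale, and it converges.

Choose $y$ with $W_0(y)<W_1(y)$. When the state is at most $b/2$, we have $\beta_1-\beta_2\ge\min(b/2,1-b)$, so this output multiplies $\zeta_n$ by a factor bounded away from one. This occurs infinitely often: by Lemma~\ref{lem:drift} and Fatou's lemma the state a.s.\ visits some compact set infinitely often, and from a compact set a bounded run of $y$'s brings it below $b/2$. Hence $\zeta_n\to0$, and $G_n(s)\to1$. The case $s<\theta$ is symmetric; there the state $b$ leaves the ratio unchanged. This proves (P2).

Suppose $\tau=\infty$. Let $\Prob_b^-$ be the law started at $b$ when the input at the state $b$ is changed from $1$ to $0$. Its excursions differ from those of $\Prob_b$ only in the law of the first output, so they also have infinite mean. Under either law, the expected number of visits to $b$ in $N$ steps is thus $o(N)$. Fix $N$, and let $\eps$ be small and $\theta\in\B_\eps$. The first $N$ outputs under $\Prob_\theta$ are distributed as under $\Prob_b$ if $\theta\ge b$, and as under $\Prob_b^-$ otherwise. Moreover, for $k\le N$, $G_k(\theta)\in\B_\eps$ only if $G_k(b)=b$. This proves (P1), and Lemma~\ref{lem:path} gives (i).

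Suppose $\tau<\infty$. Under $\Prob_b$ the state is positive recurrent on a countable set, with a stationary law $\nu$ satisfying $\nu(\{b\})=1/\tau$. Let $f_y^-$ be the left derivative of $F_y$. The conditional mean of $\log f^-_{Y_k}(\Theta_k)$ is $I$ when $\Theta_k\ne b$, and $I-D(W_1\|W_0)$ when $\Theta_k=b$. Its stationary mean is therefore $R^*$. Given $R>\max(0,R^*)$, choose $\eps$ so that
\[
\psi_k=\log f^-_{Y_k}(\Theta_k)+2\log L\cdot\ind\{b<\Theta_k<b+\eps\}
\]
has stationary mean below $R$. An interval of length less than $\eps$ with right endpoint $\Theta_k$ is stretched by at most $2^{\psi_k}$ at step $k$. By the ergodic theorem, $\max_{k\le n}\sum_{j\le k}\psi_j-nR\to-\infty$ a.s. Induction on $k\le n$ then gives $G_n(b)-G_n(b-2^{-nR})\to0$ a.s. Since $G_n(b)$ is tight in $(0,1)$, with probability tending to one
\[
\delta_n<G_n(b-2^{-nR})<G_n(b)<1-\delta_n .
\]
Every interval of posterior mass at least $1-\delta_n$ is then longer than $2^{-nR}$. This proves (ii).\qed

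\subsection{Proof of Theorem~\ref{th:dmc}}
In Example~\ref{ex:bsc}, the failure comes from many output words leading to the same state. The following \emph{spreading} property rules this out.
\begin{enumerate}
\item[(P3)] There are an integer $C\ge1$ and $c\in(0,1)$ such that $\Prob_\theta(\Theta_{n+1}\in J)\le CV(\theta)2^{-cn}$ for all $\theta$, all $n$, and all intervals $J$ with $|J|\le2^{-Cn}$.
\end{enumerate}

\begin{lemma}\label{lem:uniq}
Suppose the channel is positive, there is no fixed point, $W_x\ne Q$ for all $x$, and (P3) holds. Then $\U$ is the only invariant distribution.
\end{lemma}
\begin{proof} See Appendix~\ref{app:uniq}. \end{proof}

\begin{lemma}\label{lem:spread}
In the setting of Theorem~\ref{th:dmc}, the pair $(P_X,W^t)$ satisfies (P3) for the values of $t$ described in (i) and (ii).
\end{lemma}
\begin{proof} See Appendix~\ref{app:spread}. \end{proof}

For $t\in(0,1)$, the channel $W^t$ is positive and has output distribution $Q$. Its kernel is $(1-t)\theta+tF_y(\theta)$, which has no fixed point. Suppose (P3) holds. Taking $2\eps\le2^{-CN}$ bounds the sum in (P1) independently of $N$, so (P1) holds. Lemma~\ref{lem:uniq} and Theorem~\ref{th:ach} give (P2). Lemma~\ref{lem:path} now gives (a). It also shows that the empirical distribution of the states tends to $\U$, which gives (b). This proves (i) and (ii).

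For the last assertion, fix $P_X$ and parametrize channels by $Q$ and the array $W_x(y)-Q(y)$, which ranges in a linear space. Almost every such array has no zero entry, and the presence of a fixed point is constant along each ray. Property (P3) defines a Borel set of channels, since by right continuity it need only be checked for rational $\theta$ and rational open intervals. Apply Lemma~\ref{lem:spread} on each ray, and integrate in polar coordinates.\qed

\section{Discussion}\label{sec:dis}
For a random message point, Theorem~\ref{th:ach} is a complete characterization. At a fixed message point the answer depends on the arithmetic of the channel, and several questions remain. We have not proved that the exceptional set in Theorem~\ref{th:dmc} is countable. The recently announced dimension formula for self-similar measures without separation~\cite{OA} suggests that it may be. With three or more inputs, we do not know whether the capacity achieving distribution itself avoids the exceptional set for almost every channel. Our pointwise results also leave out DMC's with zero transition probabilities. Finally, the rate loss in Theorem~\ref{th:bin} concerns the optimal variable rate rule, and we do not claim it for every decoder. The failure of the input constraints in Example~\ref{ex:bsc} does not depend on the decoder.

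\appendix
\section{Uniqueness of the Invariant Distribution}\label{app:uniq}
We prove Lemma~\ref{lem:uniq}. An ergodic invariant distribution other than $\U$ must look nonuniform at most small scales, because the dynamics magnify those scales. But invariance and (P3) make it an average of convolutions that gain no entropy, and this forces uniformity at many scales.

Let $\D_i$ be the partition into dyadic intervals of length $2^{-i}$, and let $H(\mu,\D_i)$ be the entropy of $\mu$ on it. The \emph{level $i$ components} of $\mu$ are its conditional measures $\mu_D$, $D\in\D_i$, rescaled to $[0,1)$ and weighted by $\mu(D)$. A component is \emph{$(\eps,m)$-uniform} if its entropy on $\D_m$ exceeds $(1-\eps)m$, and \emph{$(\eps,m)$-atomic} if that entropy is below $\eps m$. Let $\mathsf u_i(\mu)$ be the total weight of the $(\eps,m)$-uniform level $i$ components.

\begin{theorem}[Hochman {\cite[Theorem 2.7]{Ho}}]
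For every $\eps>0$ and $m$ there is $\delta>0$ such that the following holds for all large $N$. If probability measures $\mu,\mu'$ on $[0,1]$ satisfy
\begin{equation}\label{eq:nogain}
H(\mu*\mu',\D_N)<H(\mu,\D_N)+\delta N,
\end{equation}
then there are disjoint $\mathcal I,\mathcal J\subseteq\{1,\ldots,N\}$ with $|\mathcal I\cup\mathcal J|>(1-\eps)N$ as follows. For $i\in\mathcal I$ we have $\mathsf u_i(\mu)>1-\eps$. For $i\in\mathcal J$, the $(\eps,m)$-atomic level $i$ components of $\mu'$ have weight greater than $1-\eps$.
\end{theorem}

By the chain rule, $H(\mu',\D_N)=m^{-1}\sum_{i\le N}H(\mu',\D_{i+m}|\D_i)+O(m)$, which is at most $|\mathcal I|+3\eps N+O(m)$. So if $\eps<\beta/16$, $\beta\le1$ and $N$ is large, then
\begin{equation}\label{eq:hoch}
\eqref{eq:nogain}\ \text{ and }\ H(\mu',\D_N)\ge\beta N\quad\Longrightarrow\quad\sum_{i\le N}\mathsf u_i(\mu)\ge\beta N/2 .
\end{equation}

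By the ergodic decomposition, it suffices to exclude an ergodic invariant $\nu\ne\U$. Work with the two-sided stationary process under $\Prob_\nu$. Put $a_k=f_{Y_k}(\Theta_k)$, $A_n=a_1\cdots a_n$, and $\lambda=\E_\nu\log a_1\ge\min_xD(W_x\|Q)>0$. By (P3) and Lemma~\ref{lem:drift}, $\nu(J)=O(|J|^{c/C})$. So the logarithm of the distance from $\Theta_1$ to $\B\cup\{0,1\}$ is integrable. Consequently the stationary sequence
\[
r_n=\inf_{j\le n}\ \operatorname{dist}(\Theta_j,\B\cup\{0,1\})\prod_{k=j}^{n-1}a_k
\]
is a.s.\ positive.

Say that an interval $D$ is \emph{uncut} by an output word $w$ of length $n$ if each of $D,G_1(D),\ldots,G_{n-1}(D)$ lies in a single cell when $Y^n=w$. Then $G_n$ is affine on $D$, and $\Prob_\theta(Y^n=w)$ is constant for $\theta\in D$. In particular,
\begin{equation}\label{eq:cond}
\text{given }\{\Theta_1\in D,\ Y^n=w\},\text{ the law of }\Theta_1\text{ is }\nu_D .
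\end{equation}
If $\Theta_1\in D$ and $A_n|D|<r_{n+1}$, then $D$ is uncut by $Y^n$, by induction along the word.

\begin{lemma}\label{lem:por}
For every $\kappa>0$ there is $m$ such that $\limsup_NN^{-1}\sum_{i\le N}\mathsf u_i(\nu)\le\kappa$ for all sufficiently small $\eps$.
\end{lemma}
\begin{proof}
Choose a continuous $g$ on $[0,1]$ with $\int g\,d\U=0$ and $\int g\,d\nu=2$. Call the time $n$ \emph{good} if $r_{n+1}>r$ and $\ell^{-1}\sum_{j=1}^\ell g(\Theta_{n+j})\ge1$, and \emph{bad} otherwise. Let
\[
\phi(\theta)=\E_\theta\Big|\ell^{-1}\sum_{j=1}^\ell g(\Theta_j)\Big| .
\]
Fix $\kappa'>0$. Both $\Prob_\nu$ and $\Prob_\U$ are ergodic, the latter by Theorem~\ref{th:ach}. So we can choose $r$ small and then $\ell$ large such that a given time is bad with probability at most $\kappa'$, and $\int\phi\,d\U\le\kappa'r/L$.

The function $\phi$ is bounded and has finitely many discontinuities, so it has a continuous majorant with integral at most $\frac32\kappa'r/L$. Take $m$ large and then $\eps$ small. By uniform continuity and Pinsker's inequality, $\phi$ has mean at most $2\kappa'$ under any $(\eps,m)$-uniform component mapped affinely onto a subinterval of $[0,1]$ of length at least $r/L$.

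For $i$ with $2^{-i}<r/L$, let $\tau_i$ be the first $n$ with $A_n2^{-i}\ge r/L$. Then $A_{\tau_i}2^{-i}<r$. Let $D\in\D_i$ contain $\Theta_1$, and let $E_i$ be the event that the component on $D$ is $(\eps,m)$-uniform and $D$ is uncut by $Y^{\tau_i}$. This event is a disjoint union of events as in~\eqref{eq:cond}. Given any one of them, $\Theta_{\tau_i+1}$ has a law of the kind just described. The Markov property and Markov's inequality give $\Prob_\nu(E_i,\ \tau_i\text{ good})\le2\kappa'$. If $\tau_i$ is good, then $D$ is uncut. Therefore
\[
\mathsf u_i(\nu)\le2\kappa'+\Prob_\nu(\tau_i\text{ bad}).
\]
Each $n$ equals $\tau_i$ for at most $1+\log L$ values of $i$, and $\tau_i/i\to1/\lambda$ a.s. By the ergodic theorem, the upper density of those $i$ with $\tau_i$ bad is a.s.\ at most $\kappa'(1+\log L)/\lambda$. Take expectations, and choose $\kappa'$ small.
\end{proof}

Set $\beta=c/(2C)$ and $\kappa=\beta C/(8(C+\lambda+1))$. Take $m$ and $\eps<\beta/16$ from Lemma~\ref{lem:por}, and $\delta$ from Hochman's theorem. Fix $0<\gamma<\min(\lambda,\beta,\delta)/100$. For large $n$, put
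\[
N=Cn,\qquad k=\lceil(\lambda+2\gamma)n\rceil,\qquad h(j)=H(\nu,\D_j),\qquad d=\limsup_j h(j)/j .
\]
Since $h$ has bounded increments, there is a sequence of $n$ along which $h(N+k)=d(N+k)+o(n)$. Along it,
\begin{equation}\label{eq:h}
h(N+k)-h(k)\ge h(N)-o(n).
\end{equation}

Let $D\in\D_k$ contain $\Theta_1$, and let $\theta_D$ be its left endpoint. Let $E$ be the event that $D$ is uncut by $Y^n$ and $|\log A_n-\lambda n|\le\gamma n$. It is determined by $(D,Y^n)$, and $\Prob_\nu(E)\to1$ because $r_{n+1}$ is stationary and positive. On $E$, put $Z=(D,A_n)$ and $j=\lfloor\log A_n\rfloor$, so that $0\le k-j\le3\gamma n+2$. We have
\[
\Theta_{n+1}=A_n(\Theta_1-\theta_D)+G_n(\theta_D).
\]
Given $E$ and $Z$, the two terms are independent and $\Theta_1\sim\nu_D$, by~\eqref{eq:cond}. Multiply both terms by $2^j/A_n\in(\frac12,1]$, and call their conditional laws $\mu_Z$ and $\mu'_Z$. Both are measures on $[0,1]$.

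Rescaling by this factor changes entropies by $O(1)$, so concavity gives
\[
\E_\nu\big[\ind_EH(\mu_Z*\mu_Z',\D_N)\big]\le h(N)+O(1).
\]
Also $H(\mu_Z,\D_N)=H(\nu_D,\D_{N+j})\ge H(\nu_D,\D_{N+k})-(k-j)$. With~\eqref{eq:h}, this yields
\[
\E_\nu\big[\ind_EH(\mu_Z,\D_N)\big]\ge h(N+k)-h(k)-3\gamma n-o(n)\ge h(N)-3\gamma n-o(n).
\]
Convolution decreases entropy by at most $O(1)$. By Markov's inequality, $(\mu_Z,\mu'_Z)$ therefore satisfies~\eqref{eq:nogain} with probability at least $\frac34$ for large $n$ in the sequence.

The slope $A_n$ takes at most $n^{O(1)}$ values. So with probability tending to one, the realized value of $Z$ has probability at least $n^{-O(1)}$ given $D$, and $V(\theta_D)\le n$. Property (P3), applied at $\theta_D$, then bounds the $\mu_Z'$-mass of every element of $\D_N$ by $n^{O(1)}2^{-cn}$. Hence $H(\mu'_Z,\D_N)\ge cn/2=\beta N$.

By~\eqref{eq:hoch}, $\sum_{i\le N}\mathsf u_i(\mu_Z)\ge\beta N/2$ with probability at least $\frac12$. For $i\ge k-j$ we have $\mathsf u_i(\mu_Z)=\mathsf u_{i+j}(\nu_D)$, and for $l\ge k$ the mean of $\mathsf u_l(\nu_D)$ is $\mathsf u_l(\nu)$. Thus
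\[
\sum_{l=k}^{N+k}\mathsf u_l(\nu)\ge\tfrac12\big(\beta N/2-3\gamma n-2\big)\ge\beta N/5 .
\]
Lemma~\ref{lem:por} bounds the same sum by $\kappa(N+k)+o(n)\le\beta N/8+o(n)$, a contradiction.\qed

\section{The Spreading Property}\label{app:spread}
We prove Lemma~\ref{lem:spread}. We first show that words which branch in a certain way give exponentially separated states, and then that such branchings are available at a positive fraction of times.

A \emph{letter} is a pair $e=(x,y)$, and $\mathcal A$ is the set of letters. Put $a_e=W_x(y)/Q(y)\ne1$, and let $\xi_e$ be the fixed point of the affine map that agrees with $F_y$ on the cell of $x$. Then $\xi_e=0$ for the first cell and $\xi_e=1$ for the last. The corresponding map for $W^t$ is $\theta\mapsto\xi_e+a_e(t)(\theta-\xi_e)$, where $a_e(t)=1+t(a_e-1)$. A word $w=e_1\cdots e_n$ acts by $\theta\mapsto A_n(t)(\theta-z_w(t))$, where
\[
A_j(t)=\prod_{i\le j}a_{e_i}(t),\qquad z_w(t)=\sum_{j=1}^n\xi_{e_j}\big(A_{j-1}(t)^{-1}-A_j(t)^{-1}\big).
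\]

\subsection{Separation}
Fix rationals $r\in(0,1)$ and $\gamma>0$, and positive integers $M,K$. A word is \emph{$M$-expanding} if $A_j(r)\ge2^{\gamma j}/M$ for all $j$ up to its length. A pair $(u,u')$ of words of length at least $K$ is \emph{split} if the first $K$ letters of $u$ all have $\xi=0$, while one of the first $K$ letters of $u'$ has $\xi\ne0$. Let
\[
\Omega=\{t\in\mathbb C\cup\{\infty\}:\ |a_e(t)|>2^{-\gamma/2}a_e(r)\text{ for all }e\}.
\]
Call $t\in(0,1)$ \emph{separated} if, for every choice of $(r,\gamma,M,K)$ with $t\in\Omega$, there is $C_1$ such that for all large $n$,
\begin{equation}\label{eq:sep}
|z_u(t)-z_{u'}(t)|\ge2^{-C_1n}\quad\text{for all split pairs of $M$-expanding words of length at most }n .
\end{equation}

\begin{lemma}
The values of $t$ that are not separated form a set of Hausdorff dimension zero. In the rational case, all $t$ as in Theorem~\ref{th:dmc}(ii) are separated.
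\end{lemma}
\begin{proof}
The set $\Omega$ is open. It is connected, since $|a_e(t)|$ increases with $|\operatorname{Im}t|$, so that each point is joined to $\infty$ by a vertical ray. For $M$-expanding words, $|A_j(t)|^{-1}\le M2^{-\gamma j/2}$ on $\Omega$. The differences $\Delta=z_u-z_{u'}$ in~\eqref{eq:sep} are therefore holomorphic and uniformly bounded on $\Omega$.

Suppose the first letter of $u'$ with $\xi\ne0$ is $e_{i+1}$, where $i<K$. As $t\to\infty$,
\[
z_u(t)=O(t^{-K}),\qquad z_{u'}(t)=\frac{\xi_{e_{i+1}}}{\prod_{l\le i}(a_{e_l}-1)}\,t^{-i}+O(t^{-i-1}).
\]
The leading coefficient lies in a finite set of nonzero numbers. So the functions $\Delta$ form a normal family, and no limit of the family vanishes identically.

Fix a compact real interval $\mathcal T\subset\Omega$. Given a function in the closure of the family, enclose $\mathcal T$ in a simple contour, lying with its interior in $\Omega\cap\mathbb C$, on which that function has no zero. All nearby functions have the same number of zeros $t_l$ inside the contour. By the minimum modulus principle they satisfy $|\Delta(t)|\ge c_0\prod_l|t-t_l|$ on $\mathcal T$, with a common $c_0>0$. By compactness there is $k\ge1$ such that, uniformly over the family, $\{t\in\mathcal T:|\Delta(t)|<\eps\}$ is covered by $k$ intervals of length $O(\eps^{1/k})$ as $\eps\to0$.

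There are at most $|\mathcal A|^{2n+2}$ pairs of words of length at most $n$. Hence the set of $t\in\mathcal T$ violating~\eqref{eq:sep} for infinitely many $n$ has dimension at most $2k\log|\mathcal A|/C_1$. Intersect over $C_1$, and take a countable union over $\mathcal T$ and $(r,\gamma,M,K)$.

In the rational case, exclude the primes dividing the numerator or denominator of some $a_e-1$ or some nonzero $\xi_e$. Suppose another prime $\ell$ divides the denominator of $t$. Then $|a_e(t)|_\ell=|t|_\ell>1$ in the $\ell$-adic absolute value. So $|z_{u'}(t)|_\ell=|t|_\ell^{-i}>|t|_\ell^{-K}\ge|z_u(t)|_\ell$. Thus $\Delta(t)$ is a nonzero rational with denominator $2^{O(n)}$, which gives~\eqref{eq:sep}.
\end{proof}

\subsection{Branching}
Fix a separated $t$. The kernel, the probabilities, and the constants $L,\rho,v_0$ now refer to $W^t$. Since $D(W^t_x\|Q)>0$, we can choose $\gamma$ small and then $r$ close to $t$ so that $t\in\Omega$ and $\sum_yW_x^t(y)\log a_{(x,y)}(r)\ge2\gamma$ for every $x$. An initial state and an output word determine a word of letters. Let $\mathcal K=\{V\le2v_0/(1-\rho)\}$, a compact subset of $(0,1)$.

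\emph{Forks.} The homeomorphisms $\underline F=\min_yF_y$ and $\overline F=\max_yF_y$ satisfy $\underline F(\theta)<\theta<\overline F(\theta)$ on $(0,1)$, because $\E F_Y(\theta)=\theta$ and there is no fixed point. Choose $N_1$ such that $\underline F^{N_1}(\mathcal K)$ lies in the first cell, and $K$ such that $\overline F^{K-1}(\underline F^{N_1}(\mathcal K))$ lies in the last. Put $N=N_1+K$. From a state in $\mathcal K$, follow $\underline F$ for $N_1$ steps, and then follow either $\underline F$ or $\overline F$ for $K$ steps. We call these two output words the \emph{fork} at that state. Their letter words have a common prefix followed by a split pair. Each has probability at least $\beta_0=(\min_{x,y}W_x^t(y))^N$.

Let $n=Nn'$, and divide time into $n'$ blocks of length $N$.

\emph{Many blocks start in $\mathcal K$.} By Lemma~\ref{lem:drift}, a block multiplies $V$ in conditional mean by at most $\frac{1+\rho}2$ if it starts outside $\mathcal K$, and by at most $1+v_0$ otherwise. Dividing $V$ by the product of these factors gives a supermartingale. As $V\ge1$, there is $\alpha\in(0,1)$ such that the probability that at most $\alpha n'$ blocks start in $\mathcal K$ is at most $V(\theta)2^{-\alpha n'}$. With $h_b$ the binary entropy, fix $0<\kappa<\alpha/2$ such that
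\begin{equation}\label{eq:kappa}
h_b(\kappa)+(\alpha-\kappa)\log(1-\beta_0)<0 .
\end{equation}

\emph{Most suffixes are expanding.} The process $S_j=\log A_j(r)-\gamma j$ has increments bounded by some $\Lambda$, with conditional means at least $\gamma$. Call $j$ \emph{bad} if $S_k<S_j-\log M$ for some $k\in(j,n]$. Scanning from the left, we cover the bad times by disjoint intervals $[j,k)$ of length at least $(\log M)/\Lambda$, each with $S_k<S_j$. The number of possible unions of such intervals is at most $2^{\omega n+o(n)}$, where $\omega\to0$ as $M\to\infty$. For a fixed union of size at least $\kappa n'$, Azuma's inequality bounds the probability of a negative total increment by $2^{-c_1n}$, with $c_1>0$ independent of $M$. Fix $M$ with $\omega<c_1$. The probability of more than $\kappa n'$ bad times is then exponentially small, uniformly in $\theta$.

\emph{Counting.} Let $C_1$ be as in~\eqref{eq:sep} for $\lceil M2^{\Lambda K}\rceil$-expanding words, and let $|J|<L^{-n}2^{-C_1n}$, with $n$ large. Consider the output words that lead from $\theta$ into $J$ and avoid the two exceptional events above. Sort them into classes according to $A_n(t)$ and the set of blocks that end at a bad time. There are at most $(n+1)^{|\mathcal A|}2^{h_b(\kappa)n'}$ classes.

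Fix a class. Consider a prefix consisting of whole blocks, which ends in $\mathcal K$, and for which the next block is not one of those ending at a bad time. Suppose both branches of the fork extend to words in the class. Deleting their common prefix leaves a split pair $(u,u')$ of $\lceil M2^{\Lambda K}\rceil$-expanding words with equal total slopes. By~\eqref{eq:sep}, the final states differ by at least $L^{-n}2^{-C_1n}>|J|$, which is impossible. So at each such prefix, the next block leaves the class with conditional probability at least $\beta_0$.

Every word in the class has at least $(\alpha-\kappa)n'$ such prefixes. The class therefore has probability at most $(1-\beta_0)^{(\alpha-\kappa)n'}$. By~\eqref{eq:kappa}, the sum over all classes is exponentially small. Adding the two exceptional events proves (P3) for large multiples $n$ of $N$. For other large $n$, pull $J$ back through the last $n\bmod N$ outputs, which costs a bounded factor in length and in probability. Small $n$ are absorbed by increasing $C$.\qed

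\end{document}
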